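\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathbf{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of the Berry--Esseen bound for localizing scores\\ on the Poisson space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trauthwein and Yukich proved Berry--Esseen bounds for sums of scores of a marked space-time Poisson process under bounded Lipschitz localization. We give a short proof of their theorem. A single test function turns localization into a moment bound for the differences of one score. A weighted H\"older inequality transfers this bound to the sum, so that no mixed moments of scores appear. The Kolmogorov and Wasserstein distances are treated by the same argument. We quote only the Mecke formula, a covariance identity and the standard bounds for Stein's equation. The conclusion is somewhat stronger than the original one: it involves no neighbourhood of the window and no additional Wasserstein term, and $4+\varepsilon$ moments suffice if localization is fast enough.
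\end{abstract}

\section{Introduction}

Let each point of a Poisson process on a metric measure space $(X,d,\nu)$ receive a score, which may depend on the whole configuration. Let $H$ be the sum of the scores in a window $W$, and put $\hat H=(H-\E H)/\sqrt{\Var H}$. How local must the scores be for $\hat H$ to approach a standard normal $N$ at the rate
\begin{equation}\label{eq:goal}
\dd(\hat H,N)=O\bigg(\frac{\sqrt{\nu(W)}}{\Var H}\bigg)
\end{equation}
that holds for independent summands, and how much work does it take to prove this?

Last, Peccati and Schulte \cite{LPS} reduced such questions to moment estimates for the first two difference operators of $H$. Their second-order Poincar\'e inequality was applied to stabilizing scores in \cite{LSY}, to $L^4$-stabilizing scores in \cite{LR} and to region-stabilizing scores in \cite{BM}. Its Kolmogorov version was shortened in \cite{LRPY,TT}. Trauthwein and Yukich \cite[Theorem~2.7]{TY} then showed that a purely distributional hypothesis is enough. It asks that four-tuples of scores be close to four-tuples of short-range scores in the bounded Lipschitz distance, and it allows for an unbounded time coordinate. This notion of \emph{BL-localization} comes from \cite{BYY}, where it leads to qualitative central limit theorems. Related hypotheses give Wasserstein rates, with logarithmic factors, for dependent input in $\R^d$ \cite{CXY}. We know of no proof of the theorem of \cite{TY} other than the original one.

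That proof expands the fourth powers of the differences of $H$ and compares each resulting mixed moment of scores with its short-range counterpart. We show that both the expansion and the comparison can be avoided.

As in \cite{TY}, the argument has two parts. Section~\ref{sec:stein} proves a normal approximation bound for general Poisson functionals. It follows a known route, but uses no chaos expansion or smoothing and covers both distances at once. Section~\ref{sec:scores} contains the main simplification. Let $Y$ be the change in one score caused by inserting a distant point. The short-range version of $Y$ is zero, so localization says directly that $\E\min(1,|Y|)$ is small. Two applications of H\"older's inequality turn this into all the required estimates for $H$.

\section{Main results}

\noindent\textbf{Underlying space and marks.}
Let $(\X,\lambda)$ be a $\sigma$-finite measure space and $(\MM,\QQ)$ a probability space. Let $\eta$ be a Poisson process on $\X\times\MM$ with intensity $\lambda\otimes\QQ$, realized as a countable sum of Dirac masses. The letters $x,y,z$ denote points of $\X$, and $v,w$ denote points of $\X\times\MM$. We write $dx$ for $\lambda(dx)$ and $dw$ for $(\lambda\otimes\QQ)(dw)$. Points are counted with multiplicity, and $\chi\pm w$ is the configuration $\chi$ with the point $w$ added or removed.

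An inserted point $x\in\X$ receives its own independent mark $M_x$ with law $\QQ$, and $\hat x=(x,M_x)$. For a finite collection $\A$ of such points, $\hat\A$ is its marked version. Expectations and the norms $\|\cdot\|_q$ include these marks. Thus $\E\int\Phi(w,\eta)\,dw=\int\E\Phi(\hat x,\eta)\,dx$.

\smallskip
\noindent\textbf{Difference operators and distances.}
For a measurable function $F$ of the configuration, put $D_wF(\chi)=F(\chi+w)-F(\chi)$. An omitted argument is $\eta$, and a subscript $x$ stands for $\hat x$, as in $D_xF=D_{\hat x}F(\eta)$. The distances $\dd_K(F,N)$ and $\dd_W(F,N)$ are the suprema of $|\E\zeta(F)-\E\zeta(N)|$ over the indicators $\zeta=\one_{(-\infty,t_0]}$ and over the $1$-Lipschitz functions $\zeta$, respectively.

\subsection{A Malliavin--Stein bound for both distances}

\begin{theo}[normal approximation of marked Poisson functionals]\label{thm:general}
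Let $F=F(\eta)$ satisfy $\E F=0$, $\E F^2=1$ and $\int\|D_xF\|_2^2\,dx<\infty$. With the convention $0\cdot\infty=0$, put
\[
a(x)=\|D_xF\|_4,\qquad b(x,y)=\|D_xD_yF\|_4,\qquad \beta(x,y)=2a(x)b(x,y)+b(x,y)^2 .
\]
Then $\dd(F,N)\le\Delta_1+2\Delta_2$ for $\dd\in\{\dd_K,\dd_W\}$, where
\[
\Delta_1^2=\int\Big(\int\beta(x,y)\,dx\Big)^2dy,\qquad
\Delta_2^2=\int a(x)^4\,dx+\iint\beta(x,y)^2\,dx\,dy .
\]
\end{theo}

The proof also yields the second-order Poincar\'e inequalities of \cite[Theorem~2.1]{TY}, with their constants; see Remark~\ref{rem:TY}.

\subsection{BL-localization in space and time}\label{sec:setup}

\noindent\textbf{Setup.}
Fix a $\sigma$-finite metric measure space $(X,d,\nu)$, a $\sigma$-finite measure $\mu$ on $\R$, and a measurable $W\subseteq X$ with $\nu(W)<\infty$. Take
\[
\X=X\times\R,\qquad\lambda=\nu\otimes\mu,\qquad U=W\times\R .
\]
For $x,y\in\X$, let $t_x$ be the time coordinate of $x$ and $d(x,y)$ the distance between the spatial coordinates. A \emph{score} is a measurable real function $\xi(w,\chi)$, read as the score of the point $w$ in the configuration $\chi+w$. Difference operators act on its second argument. Writing $\eta_U$ for the restriction of $\eta$ to $U\times\MM$, we study
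\[
H=\sum_{w\in\eta_U}\xi(w,\eta-w).
\]
For random vectors in $\R^4$, let $d_{BL}(V,V')$ be the supremum of $|\E f(V)-\E f(V')|$ over all $f$ that are bounded by $1$ in absolute value and $1$-Lipschitz for the Euclidean norm. The following is \cite[Definition~2.3]{TY} in our notation.

\begin{defn}[BL-localization]\label{def:BL}
The score $\xi$ is \emph{$BL(\theta,\theta')$-localizing} if there are scores $(\xi^{[r]})_{r>0}$ and $(\xi^{(s)})_{s\in\R}$, and non-increasing functions $\psi:[0,\infty)\to[0,2]$ and $\phi:\R\to[0,2]$ with $\psi(0)=2$, that have the following properties.
\begin{enumerate}[(i)]
\item For all $z$, $\chi$, $r$ and $s$, almost surely in $M_z$,
\[
\xi^{[r]}(\hat z,\chi)=\xi^{[r]}\big(\hat z,\chi|_{\{x:\,d(x,z)<r\}\times\MM}\big),\qquad
\xi^{(s)}(\hat z,\chi)=\one(t_z<s)\,\xi^{(s)}\big(\hat z,\chi|_{\{x:\,t_x<s\}\times\MM}\big).
\]
\item Take any $z_1,\dots,z_4,x,y\in\X$ and any $\A_i\subseteq\{z_1,\dots,z_4,x,y\}\setminus\{z_i\}$. Let $V=(\xi(\hat z_i,\eta+\hat\A_i))_{i\le4}$, and form $V^{[r]}$ and $V^{(s)}$ in the same way from $\xi^{[r]}$ and $\xi^{(s)}$. Then for all $r>0$ and $s\in\R$,
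\[
d_{BL}(V,V^{[r]})\le\psi(r),\qquad d_{BL}(V,V^{(s)})\le\phi(s).
\]
\item The following quantities are finite:
\[
\I_\psi(\theta)=1\vee\sup_{o\in X}\int_X\psi\big(\tfrac12d(o,\cdot)\big)^\theta\,d\nu,\qquad
\I_\phi(\theta')=1\vee\int_\R\phi^{\theta'}\,d\mu .
\]
\end{enumerate}
\end{defn}

In (ii) the same marked point may occur several times among $\hat z_1,\dots,\hat z_4$. This case is also used in \cite[Lemma~4.4]{TY}, where powers of the differences of one score are multiplied out. It is the only case we need. Finally, put
\[
m_p=1\vee\sup_{z\in\X,\ |\A|\le2}\|\xi(\hat z,\eta+\hat\A)\|_p .
\]

\subsection{The main theorem}

\begin{theo}[normal approximation of sums of localizing scores]\label{thm:main}
Let $p>4$ and $\theta,\theta'>0$ satisfy
\begin{equation}\label{eq:exp}
2\theta+4\theta'+\frac1p<\frac14 .
\end{equation}
Let $\xi$ be $BL(\theta,\theta')$-localizing with $m_p<\infty$. Then the series defining $H$ converges absolutely almost surely, and $\E H^2<\infty$. If $\Var H>0$, then for $\dd\in\{\dd_K,\dd_W\}$,
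\begin{equation}\label{eq:main}
\dd(\hat H,N)\le c\;\I_\psi(\theta)^3\,\I_\phi(\theta')^{7/2}\,m_p^2\;\frac{\nu(W)^{1/2}}{\Var H},
\end{equation}
where $c$ depends only on $p$, $\theta$ and $\theta'$.
\end{theo}

To state the theorem of Trauthwein and Yukich, put $G_\kappa=\int_X\psi(d(\cdot,W))^\kappa\,d\nu$. Let $M$ be their constant $M^\xi_{5,X}$. It is the supremum of $1$ and of the fifth absolute moments of $\xi$, $\xi^{[r]}$ and $\xi^{(s)}$ at $(\hat z,\eta+\hat\A)$, over all $r$, $s$, $z$ and $|\A|\le6$.

\begin{coro}[Theorem 2.7 of \cite{TY}]\label{cor:TY}
Let $\xi$ be $BL(\frac1{240},\frac1{120})$-localizing, with $M<\infty$, $G_{1/120}<\infty$ and $\Var H>0$. Then
\[
\dd_K(\hat H,N)\le C_KM^{2/5}\frac{G_{1/120}^{1/2}}{\Var H},\qquad
\dd_W(\hat H,N)\le C_KM^{2/5}\frac{G_{1/120}^{1/2}}{\Var H}+C_WM^{3/5}\frac{G_{3/200}}{(\Var H)^{3/2}},
\]
where $C_K=c\,\I_\psi(\frac1{240})^3\I_\phi(\frac1{120})^{7/2}$, $C_W=c\,\I_\psi(\frac1{50})^3\I_\phi(\frac3{200})^4$, and $c$ is universal.
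\end{coro}

\begin{proof}
For $p=5$ the left side of \eqref{eq:exp} is $\frac1{120}+\frac4{120}+\frac{24}{120}=\frac{29}{120}<\frac14$. Moreover $m_5^2\le M^{2/5}$, and $\nu(W)\le G_{1/120}$ because $\psi(0)=2$. Hence \eqref{eq:main} gives both bounds, even without the term containing $C_W$.
\end{proof}

Scores without a time variable are covered by taking $\mu=\delta_0$, $\phi\equiv2$ and $\xi^{(s)}\equiv0$, as in \cite{TY}. The window enters \eqref{eq:main} only through $\nu(W)$ and $\Var H$. Thus \eqref{eq:goal} holds for windows of any shape, with no estimate of their boundary.

\subsection{Comparison with the literature}

The following list says what each step replaces and which ideas are borrowed.

\begin{enumerate}[(i)]
\item \textbf{No mixed moments.} Lemmas 4.1--4.4 of \cite{TY} pass from $d_{BL}$ to mixed moments by Lipschitz extension and truncation. This requires moments of the short-range scores as well. Lemma~\ref{lem:one} uses one explicit test function instead. The choice of $r$ and $s$ that makes a short-range difference vanish is taken from \cite{TY}.

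\item \textbf{No expansion of fourth powers.} Lemmas 4.5 and 4.6 of \cite{TY} each split a fourth moment into five integrals over up to four points. Lemma~\ref{lem:sum} replaces both computations and uses the Mecke formula for one point only. This is why estimates for a single score, with at most two inserted points, are enough. The lemma is a weighted form of a step in \cite{LSY,BM}, where Jensen's inequality is applied with the number of non-zero summands. Under BL-localization all summands may be non-zero, and the weights take the place of that number.

\item \textbf{One kernel.} We combine space and time in one symmetric kernel. The six error integrals of \cite{TY} then give way to a single application of the Cauchy--Schwarz inequality, as in Schur's test.

\item \textbf{The general bound.} The outline of Section~\ref{sec:stein} is not new. The monotonicity argument is due to Shao and Zhang \cite{SZ} and was brought to the Poisson space in \cite{LRPY}. The use of conditional expectations follows \cite{TT}. The inequality in Lemma~\ref{lem:dual} is, for bounded $G$, that of \cite[Proposition~3.2]{TY}, and it rests on the classical Skorohod isometry \cite[Theorem~5]{Last}. We make two changes. First, the integrand has a sign, so monotone convergence replaces Ornstein--Uhlenbeck smoothing and the domain of the Skorohod integral. Second, we allow $G\in L^2$, so the Wasserstein distance needs no separate argument. For multiple integrals, Wasserstein bounds in terms of fourth moments were obtained differently in \cite{DP}.
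\end{enumerate}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:stein}

We quote three standard results.

\smallskip
\noindent\textbf{Mecke formula} \cite[Chapter~4]{LPbook}. For $n=1,2$ and measurable $\Phi$,
\[
\E\sum_{(w_1,\dots,w_n)\in\eta^n_{\ne}}\Phi(w_1,\dots,w_n,\eta-w_1-\dots-w_n)=\int\E\Phi(w_1,\dots,w_n,\eta)\,dw_1\cdots dw_n ,
\]
provided that $\Phi\ge0$ or that the right side is finite for $|\Phi|$.

\smallskip
\noindent\textbf{Covariance identity} \cite[Theorem~1.5]{LP}. Enlarge the mark of each point $w$ by an independent uniform label $\ell_w\in[0,1]$. The functional $F$ ignores the labels, so this changes nothing in Theorem~\ref{thm:general}. Let $\chi_{<\ell}$ and $\chi_{\ge\ell}$ be the parts of $\chi$ with labels $<\ell$ and $\ge\ell$. Put
\[
u^G_w(\chi)=\E\, D_wG(\chi_{<\ell_w}+\eta_{\ge\ell_w}),
\]
with value $0$ where the integrand is not integrable. Then $u^G_w=\E[D_wG\mid\eta_{<\ell_w}]$, and for square integrable $F$ and $G$,
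\begin{equation}\label{eq:cov}
\Cov(F,G)=\E\int u^F_w\,u^G_w\,dw .
\end{equation}
By Jensen's inequality this contains the Poincar\'e inequality
\begin{equation}\label{eq:poin}
\Var G\le\int\|D_yG\|_2^2\,dy .
\end{equation}
The latter extends to integrable $G$: truncate $G$ at $\pm n$, which does not increase $|D_yG|$, and use Fatou's lemma.

\smallskip
\noindent\textbf{Stein's equation} \cite[Lemmas 2.3 and 2.4]{CGS}. For each test function $\zeta$ there is an absolutely continuous $f$, with a version of $f'$ satisfying
\[
f'(t)-tf(t)=\zeta(t)-\E\zeta(N),\qquad t\in\R,
\]
such that the following holds. If $\zeta=\one_{(-\infty,t_0]}$, then $|f'|\le1$, and $tf(t)$ is non-decreasing with $|tf(t)|\le1$. If $\zeta$ is $1$-Lipschitz, then $|f'|\le\sqrt{2/\pi}$ and $f'$ is $2$-Lipschitz.

\begin{lemm}[integration by parts]\label{lem:dual}
Let $h_w(\chi)$ be jointly measurable, let $\E G^2<\infty$, and suppose that $h_wD_wG\ge0$. Then
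\[
\E\int h_wD_wG\,dw\le\|G\|_2\Big(\E\int h_w^2\,dw+\E\iint(D_vh_w)^2\,dv\,dw\Big)^{1/2}.
\]
\end{lemm}

\begin{proof}
Take sets $E_n\uparrow\X\times\MM$ of finite measure and replace $h_w$ by $\one_{E_n}(w)\max(-n,\min(h_w,n))$. The right side does not increase, and the left side is recovered as $n\to\infty$ by monotone convergence. So we may assume that $h$ is bounded and vanishes for $w$ outside a set of finite measure. All expectations below then converge absolutely. Put
\[
T=\sum_{w\in\eta}h_w(\eta-w)-\int h_w\,dw .
\]
The Mecke formula gives $\E\int h_wD_wG\,dw=\E[GT]\le\|G\|_2\|T\|_2$. With $h^v_w=h_w(\eta+v)$, it also gives
\[
\E T^2=\E\int h_w^2\,dw+\E\iint\big(h_w^vh_v^w-h_wh_v^w-h_w^vh_v+h_wh_v\big)\,dv\,dw .
\]
The last integrand equals $D_vh_w\cdot D_wh_v$, which is at most $\frac12(D_vh_w)^2+\frac12(D_wh_v)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
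We may assume $\Delta_1<\infty$, so that $b<\infty$ almost everywhere. Write $u=u^F$ and $\Gamma=\int u_wD_wF\,dw$. If $G$ and $DG$ are square integrable, the tower property turns \eqref{eq:cov} into
\begin{equation}\label{eq:cov2}
\E[FG]=\E\int u_wD_wG\,dw .
\end{equation}
In particular $\Gamma$ is integrable, with $\E\Gamma=1$.

\smallskip
\noindent\textbf{Step 1.} Let $f$ solve Stein's equation for $\zeta$. Put $g(t)=tf(t)+\one(t>t_0)$ in the Kolmogorov case and $g(t)=2t$ in the Wasserstein case. In both cases $g$ is non-decreasing, $\|g(F)\|_2\le2$, and $|f'(t')-f'(t)|\le|g(t')-g(t)|$. Integrating, we obtain for all $t,t'\in\R$
\[
|f(t')-f(t)-f'(t)(t'-t)|\le(t'-t)\big(g(t')-g(t)\big).
\]
Use this with $t=F$ and $t'=F+D_wF$. Since $f$ is Lipschitz, \eqref{eq:cov2} applies to $G=f(F)$, and so
\begin{equation}\label{eq:stein}
|\E\zeta(F)-\E\zeta(N)|=|\E[f'(F)-Ff(F)]|\le\sup|f'|\cdot\E|1-\Gamma|+\E\int|u_w|\,D_wF\,D_wg(F)\,dw .
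\end{equation}
The last integrand is non-negative.

\smallskip
\noindent\textbf{Step 2.} The definition of $u$ gives $D_vu_w=\one(\ell_v<\ell_w)\,\E[D_vD_wF\mid\eta_{<\ell_w}]$ for almost all $(v,w)$. By Jensen's inequality, $\|u_x\|_4\le a(x)$ and $\|D_yu_x\|_4\le b(x,y)$ almost everywhere. The same bounds hold for $|u|$, because $\big|D_v|u_w|\big|\le|D_vu_w|$.

Let $h_w$ be either $u_wD_wF$ or $|u_w|D_wF$. The product rule $D(GG')=G\,DG'+G'\,DG+DG\,DG'$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:h}
\|h_x\|_2\le a(x)^2,\qquad\|D_yh_x\|_2\le\beta(x,y).
\end{equation}
For the first choice of $h$ we have $D_y\Gamma=\int D_yh_w\,dw$. Minkowski's inequality in $x$ and Jensen's inequality in $M_x$ yield $\|D_y\Gamma\|_2\le\int\beta(x,y)\,dx$. The same estimate shows that the integral converges absolutely for almost every $y$. Hence $\E|1-\Gamma|\le\Delta_1$ by \eqref{eq:poin}.

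For the second choice, Lemma~\ref{lem:dual} with $G=g(F)$ and \eqref{eq:h} bound the last term of \eqref{eq:stein} by $2\Delta_2$.
\end{proof}

\begin{rema}[recovering Theorem 2.1 of \cite{TY}]\label{rem:TY}
This remark is not needed later. Replace the assumption $\E F^2=1$ by $\E F^2<\infty$. Then $\E\Gamma=\Var F$, and \eqref{eq:stein} still holds. In the Kolmogorov case we still have $|g|\le2$. In the Wasserstein case the last term of \eqref{eq:stein} is $2\E\int|u_w|(D_wF)^2dw$, which is at most $\hat\gamma_3=2\int\E|D_xF|^3dx$ by H\"older's and Jensen's inequalities. With $\hat\gamma_0=|1-\Var F|$ we get
\[
\dd_K(F,N)\le\hat\gamma_0+\Delta_1+2\Delta_2,\qquad
\dd_W(F,N)\le\sqrt{2/\pi}\,(\hat\gamma_0+\Delta_1)+\hat\gamma_3 .
\]
The triangle inequality and $\beta^2\le2b^4+8a^2b^2$ give
\begin{align*}
\Delta_1&\le2\Big(\int\Big(\int ab\,dx\Big)^2dy\Big)^{1/2}+\Big(\int\Big(\int b^2\,dx\Big)^2dy\Big)^{1/2},\\
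2\Delta_2&\le\Big(4\int a^4\Big)^{1/2}+\Big(8\iint b^4\Big)^{1/2}+\Big(32\iint a^2b^2\Big)^{1/2}.
\end{align*}
In the notation of \cite{TY}, the right sides are $\hat\gamma_1+\frac12\hat\gamma_2$ and $\hat\gamma_4+\hat\gamma_5+\hat\gamma_6$.
\end{rema}

\section{Proof of the Berry--Esseen bound for sums of localizing scores}\label{sec:scores}

We first bound the differences of one score and then pass to sums. Assume the hypotheses of Theorem~\ref{thm:main}, write $m=m_p$ and $\xi_z=\xi(\hat z,\eta)$, and define
\[
\tau=2\theta+4\theta',\qquad\frac1q=\frac1p+\tau .
\]
Condition \eqref{eq:exp} says that $q>4$. For $x,y\in\X$ put
\[
\omega(x)=\big(\tfrac12\phi(t_x)\big)^{\theta'},\qquad
k(x,y)=\big(\tfrac12\psi(\tfrac12d(x,y))\big)^{\theta}\,\omega(x)\,\omega(y).
\]
Both functions take values in $[0,1]$, and $k$ is symmetric. With $K=\I_\psi(\theta)\I_\phi(\theta')\ge1$ and $\Lambda=\nu(W)\I_\phi(\theta')$, we have
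\begin{equation}\label{eq:kernel}
\int k(x,y)\,dy\le K\omega(x)\le K,\qquad\int_U\omega(x)\,dx\le\Lambda .
\end{equation}

\begin{lemm}[differences of one score]\label{lem:one}
For $x,y,z\in\X$,
\[
\|\xi_z\|_q\le8m\,\omega(z),\qquad
\|D_x\xi_z\|_q\le8m\,\omega(z)\,k(x,z),\qquad
\|D_xD_y\xi_z\|_q\le8m\,k(x,y)\,k(x,z).
\]
\end{lemm}

\begin{proof}
Let $Y$ be $\xi_z$, $D_x\xi_z$ or $D_xD_y\xi_z$, and accordingly let $J$ be $\emptyset$, $\{x\}$ or $\{x,y\}$. In Definition~\ref{def:BL}(ii) take $\hat z_1=\dots=\hat z_4=\hat z$, and let $\A_1,\dots,\A_4$ be the four subsets of $\{x,y\}$. Then $Y=\alpha(V)$ for a linear form $\alpha$ on $\R^4$ with coefficients in $\{0,\pm1\}$. This form is $2$-Lipschitz, so $\frac12(1\wedge|\alpha|)$ is a test function for $d_{BL}$. Therefore
\begin{equation}\label{eq:test}
\E[1\wedge|Y|]\le2\,d_{BL}(V,V')\qquad\text{whenever }\alpha(V')=0\text{ a.s.}
\end{equation}
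By Definition~\ref{def:BL}(i), we have $\alpha(V')=0$ a.s.\ in each of the following cases:
\begin{itemize}
\item $V'=V^{[r]}$ with $r=d(e,z)>0$ and $e\in J$, since inserting $\hat e$ does not change $\xi^{[r]}(\hat z,\cdot)$;
\item $V'=V^{(s)}$ with $s=t_e$ and $e\in J$, since inserting $\hat e$ does not change $\xi^{(s)}(\hat z,\cdot)$;
\item $V'=V^{(s)}$ with $s=t_z$, since then $V'=0$.
\end{itemize}
Let $2\varepsilon$ be the smallest of the numbers $\phi(t_z)$, $\phi(t_e)$ and $\psi(d(e,z))$, for $e\in J$. Then \eqref{eq:test} gives $\E[1\wedge|Y|]\le4\varepsilon$. (A distance $d(e,z)=0$ does not affect the minimum, because $\psi(0)=2$.) Now $|Y|=(1\vee|Y|)(1\wedge|Y|)$, $\|Y\|_p\le4m$ and $\tau<\frac14$. By H\"older's inequality,
\[
\|Y\|_q\le\big\|1\vee|Y|\big\|_p\,\big\|1\wedge|Y|\big\|_{1/\tau}\le5m\,(4\varepsilon)^\tau\le8m\,\varepsilon^{\tau/2}\,\varepsilon^{\tau/2}.
\]
It remains to bound $\varepsilon^{\tau/2}=\varepsilon^\theta\varepsilon^{\theta'}\varepsilon^{\theta'}$. It is always at most $\omega(z)\le1$. If $x\in J$, it is at most $k(x,z)$, because $\psi$ is non-increasing. If $J=\{x,y\}$, it is also at most $k(x,y)$, because $d(x,z)$ or $d(y,z)$ is at least $\frac12d(x,y)$.
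\end{proof}

\begin{lemm}[sums over the Poisson process]\label{lem:sum}
Let $\kappa:\X\to[0,1]$ be measurable with $\int\kappa\,dz\le R$, where $1\le R<\infty$. Let $Y(w,\chi)$ be measurable; it may also depend on further marks that are independent of $\eta$. Suppose that $\|Y(\hat z,\eta)\|_q\le L\,\kappa(z)$ for all $z$. Then for $j\in\{2,4\}$,
\[
\E\Big(\sum_{w\in\eta}|Y(w,\eta-w)|\Big)^j\le c_q\,L^jR^3\int\kappa(z)\,dz ,
\]
where $c_q$ depends only on $q$.
\end{lemm}

\begin{proof}
Regard $\kappa$ as a function of marked points, and put $S=\sum_{w\in\eta}\kappa(w)$. Inserting a point increases $S$ by at most $1$. The Mecke formula thus gives $\E S^n\le R\,\E(S+1)^{n-1}$, and by induction $\|S+1\|_n\le R+n$ for all integers $n\ge1$. Fix $n$ with $4/q+3/n\le1$.

By the Mecke formula, the summands with $\kappa(w)=0$ vanish almost surely, so we discard them. H\"older's inequality for sums gives
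\[
\Big(\sum_{w\in\eta}|Y(w,\eta-w)|\Big)^j\le S^{j-1}\sum_{w\in\eta}\frac{|Y(w,\eta-w)|^j}{\kappa(w)^{j-1}} .
\]
By the Mecke formula and H\"older's inequality, the expectation of the right side is at most
\[
\int_{\{\kappa>0\}}\frac{\E\big[|Y(\hat z,\eta)|^j(S+1)^{j-1}\big]}{\kappa(z)^{j-1}}\,dz
\le L^j\,\|S+1\|_n^{j-1}\int\kappa(z)\,dz .
\]
Finally, $\|S+1\|_n^{j-1}\le(n+1)^3R^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Below, $c$ depends only on $q$ and may change from line to line.

\smallskip
\noindent\textbf{Step 1.} Apply Lemma~\ref{lem:sum} to $Y=\one_U\xi$, with $\kappa=\one_U\omega$, $R=1\vee\Lambda$ and $L=8m$. Its hypothesis holds by Lemma~\ref{lem:one}. It shows that $H$ converges absolutely almost surely and that $\E H^2<\infty$. As in \cite{LSY}, taking differences term by term gives
\begin{align*}
D_xH&=\one_U(x)\,\xi_x+\sum_{w\in\eta_U}D_x\xi(w,\eta-w),\\
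D_xD_yH&=\one_U(x)\,D_y\xi_x+\one_U(y)\,D_x\xi_y+\sum_{w\in\eta_U}D_xD_y\xi(w,\eta-w).
\end{align*}
By Lemma~\ref{lem:one} and \eqref{eq:kernel}, Lemma~\ref{lem:sum} applies to both sums with $\kappa=\one_U\,k(x,\cdot)$ and $R=K$. We take $L=8m$ for the first and $L=8m\,k(x,y)$ for the second. In particular both sums converge absolutely almost surely. Hence so does $H$ after inserting $\hat x$, $\hat y$ or both, which justifies the two identities. Put
\[
\rho(x)=\one_U(x)\,\omega(x)+K^3\int_Uk(x,z)\,dz .
\]
Bound the terms outside the sums by Lemma~\ref{lem:one}, and use $\omega\le\omega^{1/j}$. For $j\in\{2,4\}$ we obtain
\begin{equation}\label{eq:DH}
\|D_xH\|_j\le c\,m\,\rho(x)^{1/j},\qquad
\|D_xD_yH\|_4\le c\,m\,k(x,y)\big(\rho(x)+\rho(y)\big)^{1/4}.
\end{equation}
By \eqref{eq:kernel} and the symmetry of $k$,
\begin{equation}\label{eq:rho}
\int\rho(x)\,dx\le2K^4\Lambda,\qquad
\iint k(x,y)\big(\rho(x)+\rho(y)\big)\,dx\,dy\le4K^5\Lambda .
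\end{equation}

\smallskip
\noindent\textbf{Step 2.} By \eqref{eq:DH} with $j=2$ and \eqref{eq:rho}, Theorem~\ref{thm:general} applies to $F=\hat H$. Since $k\le1$, \eqref{eq:DH} gives
\[
a(x)^2\le C\rho(x)^{1/2},\qquad
\beta(x,y)\le C\,k(x,y)\big(\rho(x)+\rho(y)\big)^{1/2},\qquad\text{where }C=\frac{c\,m^2}{\Var H}.
\]
The Cauchy--Schwarz inequality and \eqref{eq:kernel} yield
\[
\Big(\int\beta(x,y)\,dx\Big)^2\le C^2K\int k(x,y)\big(\rho(x)+\rho(y)\big)\,dx .
\]
Hence $\Delta_1^2\le4C^2K^6\Lambda$ by \eqref{eq:rho}. Since $k^2\le k$, \eqref{eq:rho} also gives $\Delta_2^2\le6C^2K^5\Lambda$. For either distance, therefore,
\[
\dd(\hat H,N)\le\Delta_1+2\Delta_2\le7\,C\,K^3\Lambda^{1/2}.
\]
This is \eqref{eq:main}, because $K^3\Lambda^{1/2}=\I_\psi(\theta)^3\,\I_\phi(\theta')^{7/2}\,\nu(W)^{1/2}$.
\end{proof}

\end{document}
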